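# The second-order term in the resilience of Hamiltonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery and, independently, Nenadov, Steger and Trujić showed that the random graph process is $(1/2-o(1))$-resiliently Hamiltonian as soon as its minimum degree is 2. We determine the sign and the order of the error term: at edge density $p$ the resilience is $1/2-\Theta(\sqrt{(1-p)/(pn)})$. This holds from the hitting time until the last $O(n)$ steps, and for large $k$ it holds for the $k$-core from its birth. We also find the exact minimum degree forcing a Hamilton cycle in a spanning subgraph of an $(n,d,\lambda)$-graph with $d/\lambda$ large.

## 1. Introduction

A graph $G$ is *$\alpha$-resiliently Hamiltonian* if every spanning subgraph $H$ with $d_H(v)\ge(1-\alpha)d_G(v)$ for all $v$ is Hamiltonian. Let $(G_M)$ be the random graph process on $n$ vertices. An *$(n,d,\lambda)$-graph* is a $d$-regular graph on $n$ vertices, $d\ge1$, whose nontrivial eigenvalues are at most $\lambda$ in absolute value. We write "whp" for "with probability $1-o(1)$".

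### Previous results

Following Sudakov and Vu [17], Lee and Sudakov [12] showed that $G(n,p)$ has resilience $1/2+o(1)$ when $pn/\log n\to\infty$. Montgomery [14] proved that, for fixed $\varepsilon>0$, whp every $G_M$ with $\delta(G_M)\ge2$ is $(1/2-\varepsilon)$-resiliently but not $(1/2+\varepsilon)$-resiliently Hamiltonian. This was obtained independently in [15]. Montgomery proved the same for nonempty $k$-cores with $k\ge k_0(\varepsilon)$. Random regular graphs were treated in [2].

Draganić, Kim, Lee, Munhá Correia, Pavez-Signé and Sudakov [5] proved that a spanning subgraph of an $(n,d,\lambda)$-graph with minimum degree at least $(1/2+\gamma)d$ is Hamiltonian if $d/\lambda\ge C(\gamma)$. Their $C(\gamma)$ is at least of tower type. They showed that $C(\gamma)=\Omega(1/\gamma)$ is necessary and asked for the optimal dependence.

All these Hamiltonicity theorems require a fixed margin above one half.

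### New results

**Theorem 1.** There are absolute constants $C,\kappa,k_0>0$ with the following property. Put $p=M/\binom n2$ and $\sigma=\sqrt{(1-p)/(pn)}$. Whp, for every $M$ with $\delta(G_M)\ge2$:

* **(a)** $G_M$ is $(1/2-C\sigma-C/n)$-resiliently Hamiltonian;
* **(b)** if $M\le\binom n2-Cn$, then $G_M$ is not $(1/2-\kappa\sigma)$-resiliently Hamiltonian.

For each fixed $k\ge k_0$, whp (a) and (b) also hold with $G_M$ replaced by its $k$-core, for every $M$ for which this core is nonempty.

In the range of (b) we have $\sigma\ge1/n$, so the two error terms match up to a constant factor. In particular, the resilience is $1/2-\Theta(1/\sqrt{\log n})$ at the hitting time and $1/2-\Theta(1/\sqrt k)$ for the newborn $k$-core. This sharpens both halves of both main theorems of [14]. We do not determine the best constants.

For $G(n,1/2)$, an obstruction as in (b) follows from the friendly bisections of Minzer, Sah and Sawhney [13]. Related partitions of sparse graphs, with some exceptional vertices, appear in [3].

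**Theorem 2.** There is an absolute constant $C_*$ such that the following holds. Let $H$ be a spanning subgraph of an $(n,d,\lambda)$-graph with $d/\lambda\ge C_*$. If
$$\delta(H)\ge (d+\lambda+1)/2,$$
then $H$ is Hamiltonian. If $H$ is 2-connected, then $\delta(H)\ge(d+\lambda)/2$ suffices.

Section 5 gives disconnected examples with $\delta(H)=(d+\lambda)/2$, so the bound is sharp. Since $\lambda\ge1$, one can take $C(\gamma)=\max(C_*,1/\gamma)$. Thus the dependence asked for in [5] is $\Theta(1/\gamma)$.

Theorems 1(a) and 2 follow from one deterministic statement. Write $e(X,Y)$ for the number of ordered adjacent pairs in $X\times Y$, and $e(X)=e(X,X)/2$. Call an $n$-vertex graph *$(d,\eta)$-sparse* if
$$e(X,Y)\le \tfrac dn|X||Y|+\eta d(|X|+|Y|)\qquad\text{for all vertex sets }X,Y.$$
Let $F$ be a set of disjoint pairs of vertices of $H$, not necessarily edges. A *Hamilton cycle through $F$* is a Hamilton cycle of the multigraph $H+F$ that uses all of $F$. The vertices of $T=V(F)$ are called *terminals*.

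**Theorem 3.** For every $0<c\le1/8$ there is $\eta>0$ such that the following holds. Let $1/\eta\le d\le n$, let $H$ be a $(d,\eta)$-sparse graph on an $n$-set $V$, and let $|F|\le\eta n$. Suppose that:

* **(H1)** every vertex has at least $cd$ neighbours outside $T$, and all but at most $\eta n$ vertices have degree at least $(1/2-\eta)d$;
* **(H2)** $H-T$ is 2-connected;
* **(H3)** $e(A)>cd\,(2|A|-n+3|F|-1)$ for every $A\subseteq V\setminus T$.

Then $H$ has a Hamilton cycle through $F$.

The proof uses the three-case stability scheme familiar from dense graphs (see [11]) and the idea, from [5], of partitioning into bipartite expanders. Theorem 1(b) uses a comparison of cuts with a Gaussian spin glass, in the spirit of [4].

## 2. Tools

We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$. Our main external input is the Hamilton-connectedness of balanced bipartite expanders [5, Theorem 4.1], which extends [7]. We use it in the following form.

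**Theorem A.** There is an absolute integer $C_0\ge3$ such that the following holds. Let $J$ be bipartite with both parts of size $m$, and let $1\le s\le m/C_0$ be an integer. Suppose that $|N(X)|\ge C_0|X|$ for every $X$ inside one part with $|X|\le s$, and that any two $s$-sets in different parts are joined by an edge. Then any two vertices in different parts are the ends of a Hamilton path.

(Sets larger than $s$ have at least $m-s$ neighbours. So $J$ is a bipartite $C$-expander when $C_0$ is large in terms of $C$.)

We also use the sparse regularity lemma of Kohayakawa and Rödl [10]. For $\eta\ll\varepsilon_0$ and $1/\eta\le d\le n$, it partitions a $(d,\eta)$-sparse graph into a set of at most $\varepsilon_0n$ vertices and $\ell$ clusters of equal size $m$, where $1/\varepsilon_0\le\ell\le\ell_0(\varepsilon_0)$. All but $\varepsilon_0\ell^2$ pairs of clusters are *regular*: passing to subsets of size at least $\varepsilon_0m$ changes their edge density by at most $\varepsilon_0d/n$.

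**Lemma 4.** Let $H$ be $(d,\eta)$-sparse and $\eta\le\theta/4$. If $|Y|\le\theta n/2$ and every vertex of $X$ has at least $\theta d$ neighbours in $Y$, then $|X|\le(4\eta/\theta)|Y|$.

*Proof.* Rearrange $\theta d|X|\le\theta d|X|/2+\eta d(|X|+|Y|)$. ∎

**Lemma 5.** Let $t$ exceed a suitable absolute constant. Suppose $|X|\le2|Y|$ and every vertex of $X$ has at least $t$ neighbours in $Y$. Then some $S\subseteq Y$ with $|S|\le|Y|/30$ contains at least $t/120$ neighbours of every vertex of $X$.

*Proof.* Select each vertex of $Y$ independently with probability $1/60$. For each vertex of $X$ with too few selected neighbours, add $\lceil t/120\rceil$ of its neighbours in $Y$. By Chernoff's bound, the expected size of the resulting set is at most $|Y|/60+2|Y|te^{-t/480}\le|Y|/30$. ∎

## 3. A gluing lemma

Put $K=C_0+1$. Given $H$, $F$ and $T$, define $\omega(X)=2|X|-|X\cap T|$. A pair $(A,B)$ of disjoint vertex sets is *balanced* if $\omega(A)=\omega(B)$. It is *expanding* if, with $J=H[A,B]$, there is an integer $s\ge1$ such that:

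* **(E1)** $|A|,|B|\ge100Ks$ and $|T\cap(A\cup B)|\le s$;
* **(E2)** $|N_J(X)\setminus T|\ge K|X|$ for every $X$ inside one part with $|X|\le s$;
* **(E3)** any two $s$-sets in different parts are joined by an edge.

**Lemma 6.** Suppose $V(H)$ is partitioned into balanced expanding pairs $(A_i,B_i)$, and $F$ becomes a connected multigraph when each $A_i\cup B_i$ is contracted to a point. Then $H$ has a Hamilton cycle through $F$.

*Proof.* First suppose there is one pair $(A,B)$. If $F=\emptyset$, apply Theorem A to the ends of an edge. Otherwise we join $F$ into a path, using the Friedman–Pippenger method [9] with leaf removal (see [6] and [5]).

Let $Q$ be a forest without isolated vertices such that $F\subseteq Q\subseteq J+F$ and $|V(Q)|\le40s$. For $X$ inside one part, put
$$u(X)=|N_J(X)\setminus V(Q)|-\sum_{x\in X}\bigl(K-\max(d_Q(x),1)\bigr).$$
This function is submodular. By (E1) and (E3), it is positive when $s\le|X|\le2s$. Call $Q$ *good* if $u(X)\ge0$ whenever $|X|\le s$. By (E2), $F$ is good. The following operations preserve goodness.

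1. *Joining two components of $Q$ by an edge of $J$.* This can only increase $u$.

2. *Deleting a leaf $y$ attached by an edge of $J$ to a non-leaf $x$.* This changes $u(X)$ by $\mathbf 1_{y\in N_J(X)}-\mathbf 1_{x\in X}\ge0$.

3. *Attaching a suitable new leaf to a given $x\in V(Q)$ with $d_Q(x)\le2$.* Consider the sets $X$ in the part of $x$ with $x\notin X$, $|X|\le s$ and $u(X)=0$. By submodularity and the positivity above, they are closed under union, and their union $X^*$ has size less than $s$. Since $u(X^*\cup\{x\})\ge0$, there is $y\in N_J(x)$ outside $V(Q)\cup N_J(X^*)$. Attaching $y$ changes $u(X)$ by $\mathbf 1_{x\in X}-\mathbf 1_{y\in N_J(X)}$, so it preserves goodness.

Suppose $Q$ is a good union of $j\ge2$ disjoint paths. Choose one end of each path, and grow from it a complete binary tree of depth $h=\lceil\log_2(3s/j)\rceil+1$. This adds at most $24s$ vertices, and each tree has at least $3s/j$ vertices in each part. Split the trees into two groups of at least $j/3$ trees each. By (E3), some edge joins the two groups. Add it, and prune all new vertices outside the resulting path between two roots.

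We obtain a good union of $j-1$ paths with at most $2h$ additional vertices. Since $\sum_{j\le s}(2\log_2(3s/j)+4)\le11s$, we can start from $F$ and reach a single good path $P$, never using more than $36s$ vertices. Extend $P$ by one edge, if necessary, so that its ends lie in different parts.

The number of $J$-edges of $P$ equals both $\omega(A\cap V(P))-1$ and $\omega(B\cap V(P))-1$. Balance therefore gives $|A\setminus V(P)|=|B\setminus V(P)|$. By goodness and (E3), Theorem A applies to $J$ with the interior of $P$ deleted. It closes $P$ into the required cycle.

Now suppose there are several pairs. By balance, each contains an even number of terminals, so the contracted multigraph has an Euler tour. The tour gives a cycle on $T$ that alternates between $F$ and provisional edges, each provisional edge lying within one pair.

Treat the pairs in turn. Deleting the provisional edges in $A_i\cup B_i$ cuts the current cycle into paths. Their ends are exactly the terminals in $A_i\cup B_i$, and their interiors avoid this set. Apply the one-pair case to the matching formed by their ends, and substitute the paths back. After the last pair we have a Hamilton cycle through $F$. ∎

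## 4. Proof of Theorem 3

Throughout this section, $H$ and $F$ are as in Theorem 3 and $p=d/n$. We may enlarge $F$ by disjoint edges of $H-T$, since a Hamilton cycle through the enlarged set is also one through $F$.

### 4.1 Producing expanding pairs

**Lemma 7.** Let $\rho\ll\theta\le1$, $\eta\ll\rho,\mu$ and $\mu n\le m\le n$. Fix any set of terminals. Let $A,B$ be disjoint sets of size at least $m/2$, containing at most $\rho m$ terminals in total. Suppose every vertex of either set has at least $\theta pm$ non-terminal neighbours in the other. Suppose also that any subsets of $A$ and of $B$ of size at least $\rho m$ are joined by an edge. Then $(A,B)$ is expanding.

*Proof.* Take $s=\lceil\rho m\rceil$. Only (E2) needs checking. If $X$ violates it, then $Y=N_J(X)\setminus T$ satisfies $|Y|<K|X|\le\theta m/2$. Lemma 4, with $\theta m/n$ in place of $\theta$, gives $|X|\le|Y|/K$, a contradiction. ∎

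Given $\varepsilon$ and $\tau$, call a pair of $m$-sets *dense* if $e(X,Y)\ge\tau p|X||Y|$ for all subsets $X$ of the first and $Y$ of the second with $|X|,|Y|\ge\varepsilon m$.

**Lemma 8.** Let $\varepsilon\ll\rho\ll\tau\ll c$ and $\eta\ll\varepsilon,1/\ell$. Let $V_1,\dots,V_\ell$ be disjoint $m$-sets covering all but at most $\varepsilon n$ vertices, and matched into dense pairs $(V_i,V_{i'})$. Then there are a partition $V=U_1\cup\dots\cup U_\ell$ and a set $S$ such that:

* **(i)** $|U_i\triangle V_i|\le\rho m$ and $|S\cap U_i|\le m/20$ for all $i$;
* **(ii)** all pairs $(U_i,U_{i'})$ are expanding after any enlargement of $F$ that leaves at most $2\sqrt\rho\,m$ terminals in each $U_i$ and at most four in $S$.

*Proof.* Start with the classes $U_i=V_i\setminus T$. Repeatedly delete from any $U_i$ a vertex with fewer than $\tau pm/2$ neighbours in the current $U_{i'}$. No class loses $\lceil\varepsilon m\rceil$ vertices. Indeed, at the first such moment, these vertices and the partner class, which still has size at least $m/2$, would contradict density. So the set $W$ of vertices outside the classes has size at most $3\varepsilon n$.

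Insert the vertices of $W$ one at a time. By sparseness, some unplaced vertex $w$ has at most $cd/2$ unplaced neighbours. By (H1), it has at least $cd/(2\ell)\ge\tau pm/2$ non-terminal neighbours in some current class. Place $w$ in a class $U_i$ such that it has at least $\tau pm/2$ non-terminal neighbours in $U_{i'}$. Call a class *full* once it has received at least $\rho m/3$ vertices, and avoid full classes whenever possible.

Let $Y$ be the union of $W$ and those $V_{i'}$ for which $U_i$ eventually becomes full. Then $|Y|\le3\varepsilon n+9\varepsilon n/\rho\le cn/4$. A vertex forced into a full class has at most $\ell\tau pm/2\le cd/2$ neighbours outside $Y$, and hence at least $cd/2$ in $Y$. By Lemma 4, there are at most $2\eta n$ such vertices. Therefore $|U_i\triangle V_i|\le\rho m$.

Apply Lemma 5 to $U_i$ and $U_{i'}\setminus T$ for each $i$, and let $S$ be the union of the resulting sets. Then (i) holds, and every vertex of $U_i$ has at least $\tau pm/240$ neighbours in $S\cap U_{i'}$. Lemma 7, with $\theta=\tau/300$ and $4\sqrt\rho$ in place of $\rho$, gives (ii). ∎

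Call the non-terminal vertices of $(U_i\cap V_i)\setminus S$ *free*. As long as the bound on terminals in (ii) holds, each class has at least $m/2$ free vertices.

### 4.2 Three cases

Fix $\alpha\ll c$, small enough for Cases 2 and 3 below, and put $\beta=20\alpha$. The other constants are chosen separately in each case, and $\eta$ is chosen last. By (H1) and sparseness, every $X\subseteq V$ satisfies
$$d|X|/2-2\eta dn\le e(X,V)\le d|X|+2\eta dn.\tag{1}$$

We claim that one of the following holds.

* **Case 1.** $e(X,Y)\ge\alpha dn$ whenever $|X|,|Y|\ge(1/2-\alpha)n$.
* **Case 2.** Some $X$ of size $\lceil(1/2-\alpha)n\rceil$ has $e(X,V\setminus X)\le\beta dn$.
* **Case 3.** Some $X$ of that size has $e(X,X)\le\beta dn$.

Suppose $X,Y$ have that size and $e(X,Y)<\alpha dn$. Let $I=X\cap Y$ and $|I|=xn$. Then $e(I,X\cup Y)\le2\alpha dn$ and $|V\setminus(X\cup Y)|\le(x+2\alpha)n$. By (1) and sparseness,
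$$x/2-2\eta\le2\alpha+x(x+2\alpha)+2\eta.$$
Thus $x(1/2-x)\le4\alpha$, so $x\le16\alpha$ or $x\ge1/2-16\alpha$. In the first event, applying (1) to $V\setminus(X\cup Y)$ gives Case 2. In the second, applying it to $X\setminus Y$ gives Case 3.

We need one further estimate. If $|Y_0|\le(1/2+\beta)n$ and $e(X_0,V\setminus Y_0)\le\beta dn$, then
$$e(X',Y')\ge p|X'||Y'|-6\beta dn\qquad(X'\subseteq X_0,\ Y'\subseteq Y_0).\tag{2}$$
To see this, subtract $e(X',V\setminus Y_0)$ and the sparseness bound for $e(X',Y_0\setminus Y')$ from the lower bound in (1).

### 4.3 Case 1

Take $\eta\ll\varepsilon\ll\rho\ll\tau\ll\alpha$. Apply the regularity lemma with $\varepsilon_0=\varepsilon^2/100$, and put $t=n/m$. Discard the clusters that lie in more than $\varepsilon\ell/4$ irregular pairs; there are at most $\varepsilon\ell/10$ of them. Let $R$ be the graph on the remaining clusters whose edges are the regular pairs of density at least $2\tau p$. These pairs are dense.

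For a remaining cluster $V_i$, all but at most $\varepsilon n$ vertices lie in remaining clusters that form a regular pair with it. By sparseness, at most $3\tau dm$ of the pairs counted by $e(V_i,V)$ therefore lie outside the edges of $R$. Each edge of $R$ carries at most $(1+\tau)pm^2$ edges of $H$. From (1) and the hypothesis of Case 1, we conclude:

$(*)$ $\delta(R)\ge(1/2-5\tau)t$, and any two sets of at least $(1/2-\alpha)t$ vertices of $R$, not necessarily disjoint, are joined by an edge.

Take a maximum matching $i\leftrightarrow i'$ in $R$. If $u\ne v$ were unmatched, all their neighbours would be matched. Then $(*)$ would give $a\in N_R(u)$ and $b\in N_R(v)$ with $a'b'\in E(R)$, and hence an augmenting path. So at most one cluster is unmatched, and we discard it. Now $(*)$ holds with $6\tau$ in place of $5\tau$. In particular, $R$ is connected.

Apply Lemma 8. All edges added to $F$ below join free vertices of two classes adjacent in $R$; such edges exist by density. First add one edge for each edge of a spanning tree of $R$. This gives the connectivity needed in Lemma 6.

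Each imbalance $|\omega(U_i)-\omega(U_{i'})|$ is now at most $5\rho m$. The sum of the imbalances over all pairs is even, because $\omega(V)=2n-2|F|$. While this sum is positive, choose classes $U_i,U_j$ that are heavier than their partners, allowing $i=j$ if that imbalance is at least 2.

Call an index $a$ *busy* if $U_a\cup U_{a'}$ contains at least $\sqrt\rho\,m$ terminals. Choose non-busy $a\in N_R(i)$ and $b\in N_R(j)$ with $a'b'\in E(R)$. Add to $F$ three disjoint edges, corresponding to $ia$, $a'b'$ and $bj$. The ends in $U_a,U_{a'}$ cancel in the imbalance, as do those in $U_b,U_{b'}$. So the sum of imbalances drops by 2.

There are at most $5\rho n/4$ steps, so there are never more than $8\rho n$ terminals or $16\sqrt\rho\,t$ busy indices. Hence $(*)$ always supplies $a$ and $b$. Each class contains at most $\sqrt\rho\,m+6+5\rho m\le2\sqrt\rho\,m$ terminals throughout. At the end all pairs are balanced and expanding, and Lemma 6 applies.

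### 4.4 Case 2

Take $\eta\ll\beta\ll\varepsilon\ll\rho\ll\tau\ll c$. Choose disjoint sets $V_1,V_2\subseteq X$ and $V_3,V_4\subseteq V\setminus X$ of size $m=\lfloor|X|/2\rfloor$. Apply (2) with $X_0=Y_0=X$ and with $X_0=Y_0=V\setminus X$. It shows that $(V_1,V_2)$ and $(V_3,V_4)$ are dense, and that every set of at least $m/2$ vertices of any $V_i$ spans an edge. Apply Lemma 8.

By (H2) and König's theorem, $H-T$ has two disjoint edges between $U_1\cup U_2$ and $U_3\cup U_4$. Add one or both to $F$, so that the number of pairs of $F$ crossing this cut is positive and even. Both imbalances are now even and at most $5\rho m$. Remove them by adding disjoint edges between free vertices inside the heavier class of each pair. Lemmas 8(ii) and 6 finish this case.

### 4.5 Case 3

Take $\eta\ll\beta\ll\rho\ll\gamma\ll c$. Define the integer
$$\operatorname{ex}(A)=\tfrac12\bigl(\omega(A)-\omega(V\setminus A)\bigr)=2|A|-n+|F|-|A\cap T|.$$
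Call $A$ *close* if it differs from $X$ or from $V\setminus X$ in at most $\rho n$ vertices. By (2), any two sets of size at least $2\rho n$ on opposite sides of the cut $(A,V\setminus A)$ are then joined by an edge. Call $A$ *suitable* if it is close and every vertex has at least $\gamma d$ non-terminal neighbours across this cut. The complement of a suitable set is suitable.

**Claim.** It is enough to find a suitable $A$ with $x=\operatorname{ex}(A)\ge0$ such that $H[A\setminus T]$ contains a linear forest with $\lfloor3x/2\rfloor$ edges.

*Proof.* Let $L$ be such a forest without isolated vertices. Closeness gives $x\le3\rho n$, and $|V(L)|\le3x$. By Lemma 4, at most $|V(L)|$ vertices have $\gamma d/2$ or more neighbours in $V(L)$. Lemma 5 gives $S\subseteq V(L)$, with $|S|\le x/10$, containing at least $\gamma d/240$ neighbours of each of them.

The forest $L-S$ has at least $\lfloor3x/2\rfloor-2\lfloor x/10\rfloor\ge x$ edges. Keep exactly $x$ of them. For each nontrivial path they form, delete its interior and add the pair of its ends to $F$. This lowers $\omega(A)$ by $2x$, so the two sides are now balanced. Every vertex keeps at least $\gamma d/240$ non-terminal neighbours across the cut, and there are at most $7\rho n$ terminals. Apply Lemma 7 with $m=n/2$, then Lemma 6, and substitute the paths back. ∎

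Call $A$ a *kernel* if:

* each vertex of $A\setminus T$ has at most $3\gamma d$ neighbours in $A\setminus T$;
* each vertex outside $A\cup T$ has at least $\gamma d$ neighbours in $A\setminus T$;
* a terminal belongs to $A$ exactly when it has at least $\gamma d$ neighbours outside $A\cup T$.

By (H1), a close kernel is suitable.

*A close kernel with $x=\operatorname{ex}(A)\ge0$ finishes the proof.* For $x=0$ this is immediate from the Claim. For $x\ge1$, (H3) gives $e(A\setminus T)>cd(x-1)$. A maximal matching in $H[A\setminus T]$ thus has more than $c(x-1)/(6\gamma)\ge3(x-1)$ edges, and so at least $\lfloor3x/2\rfloor$.

*Constructing kernels.* Suppose $\beta\le b\ll\gamma$, $|Y|\ge(1/2-b)n$ and $e(Y)\le bdn$. We find a kernel $A$ with $|A\triangle Y|\le4bn/\gamma$.

Start with $A=Y\setminus T$. While possible, remove a vertex with more than $3\gamma d$ neighbours in $A$, or add a non-terminal with fewer than $\gamma d$ neighbours in $A$. Each step lowers $e(A)-2\gamma d|A|$ by at least $\gamma d$. This quantity is initially at most $(2b-\gamma)dn$, and by (H3) it is always at least $-\gamma d(n+1)$. So there are at most $3bn/\gamma$ steps. Finally add the terminals required by the definition.

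*Two kernels.* Taking $Y=X$ and $b=\beta$ gives a close kernel $A_1$ with $|\operatorname{ex}(A_1)|\le9\beta n/\gamma$. We may assume $\operatorname{ex}(A_1)<0$. Put $B=V\setminus A_1$.

If $H[B\setminus T]$ has a matching of size $\lfloor3\operatorname{ex}(B)/2\rfloor$, the Claim applies. Otherwise, $T$ and the vertices of a maximal matching cover all edges of $H[B]$, and (1) gives $e(B)\le30\beta dn/\gamma$. Taking $Y=B$ and $b=30\beta/\gamma$ gives a close kernel $A_2$ with $|A_2\triangle B|\le\rho n$. Again we may assume $\operatorname{ex}(A_2)<0$.

Put
$$Z=V\setminus(A_1\cup A_2\cup T),\qquad I=(A_1\cap A_2)\setminus T,\qquad Z'=T\setminus(A_1\cup A_2).$$
These sets have size at most $\rho n$. Each vertex of $I$ has at least $(c-6\gamma)d$ neighbours in $Z$, and each vertex of $Z'$ has at least $(c-2\gamma)d$ neighbours in $I$. Lemma 4 gives $|Z'|\le|I|\le|Z|/10$. Hence
$$-\operatorname{ex}(A_1)-\operatorname{ex}(A_2)=\omega(V)-\omega(A_1)-\omega(A_2)\le2|Z|+|Z'|\le2.1|Z|.$$
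Interchanging the kernels if necessary, we have $0<x:=\operatorname{ex}(V\setminus A_1)\le1.05|Z|$.

Take a maximal family of disjoint two-edge paths with centres in $Z$ and ends in $A_2\setminus(A_1\cup T)$. An unused vertex of $Z$ has at least $\gamma d-1$ neighbours in the union of $I$ and the used ends, a set of size at most $3|Z|$. By Lemma 4, at most $|Z|/10$ vertices of $Z$ are unused. The paths therefore have at least $1.8|Z|\ge3x/2$ edges, and the Claim applies to $V\setminus A_1$. This proves Theorem 3. ∎

## 5. Proof of Theorem 2

Let $G$ be the host graph. Take $c=1/8$, $F=\emptyset$ and $C_*=1/\eta$. By the expander mixing lemma, $H$ is $(d,\eta)$-sparse. Also $d\ge1/\eta$, since $\lambda\ge1$. If $\delta(H)\ge(d+\lambda)/2$, then (H1) holds.

For (H3), let $x=2|A|-n\ge1$ and $B=V\setminus A$. The Laplacian eigenvalues of $G$ are at most $d+\lambda$, so $e_G(A,B)\le(d+\lambda)|A||B|/n$. Therefore
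$$2e_H(A)\ge(d+\lambda)|A|\left(\frac12-\frac{|B|}n\right)\ge\frac{dx}4.$$
This proves (H3), and hence the statement for 2-connected $H$.

Now suppose $H$ is not 2-connected, and put $\delta=\delta(H)>d/2$. There is a partition $A\cup B\cup\{v\}$ with $e_H(A,B)=0$ and $\delta\le a:=|A|\le b:=|B|$. Apply the lower bound $d-\lambda$ on the nontrivial Laplacian eigenvalues to $\mathbf 1_A-\mathbf 1_B$:
$$4(d-\delta)a+d\ \ge\ 4e_G(A,B)+d\ \ge\ (d-\lambda)\frac{4ab+n-1}{n}\ \ge\ 2a(d-\lambda).$$
Thus $2\delta\le d+\lambda+d/(2a)<d+\lambda+1$. So the first hypothesis of the theorem implies 2-connectivity. ∎

**Sharpness.** An asymptotic version of the following example is in [5]. Fix integers $d\ge\lambda\ge9\sqrt d$ with $d+\lambda$ even. Let $P$ be the adjacency matrix of a union of $(d+\lambda)/2$ random perfect matchings on a large set, and let $L$ be that of the first $\lambda$ of them. With probability bounded away from zero the union is simple. By Friedman's theorem [8], whp the nontrivial eigenvalues of $P$ and $L$ are at most $\lambda/4$ in absolute value. The spectrum of
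$$\begin{pmatrix}P&P-L\\P-L&P\end{pmatrix}$$
is the union of the spectra of $2P-L$ and $L$, so this matrix defines an $(n,d,\lambda)$-graph. Its diagonal blocks form a disconnected $(d+\lambda)/2$-regular spanning subgraph.

## 6. Proof of Theorem 1(a)

From now on $d=pn$, $D=d(1-p)$ and $\Lambda=\sqrt D+1$. Note that $\sigma d=\sqrt D$.

### 6.1 Properties of the process

For $d$ at least a large constant $d_0$, the graph $G(n,p)$ has the following properties with probability $1-o(n^{-3})$, uniformly in $p$.

**(P1)** For all nonempty $X,Y$, with $x=\max(|X|,|Y|)$ and $h=x\log(en/x)\le n$,
$$\bigl|e(X,Y)-p|X||Y|\bigr|\le C_1\bigl(\sqrt{D|X||Y|h/n}+h\bigr)\le C_1\Lambda n,$$
where $C_1$ is absolute. Indeed, for each $x$ there are at most $e^{2h}$ pairs of sets. By Bernstein's inequality each fails with probability at most $2e^{-10h}$, and $h\ge\log n$.

**(P2)** The $\lceil d/4\rceil$-core misses at most $n/d^4$ vertices (compare [14, Lemma 7.5]). Otherwise the first $s=\lceil n/d^4\rceil$ vertices deleted in forming it send fewer than $sd/4$ edges to the rest. By Chernoff's bound, such a set exists with probability at most $(ed^4)^se^{-sd/9}\le e^{-sd/10}$, and $sd\ge n^{1/4}$.

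**(P3)** Every set of $s\le n/d^3$ vertices spans at most $3s$ edges. The failure probability is at most
$$\sum_{7\le s\le n/d^3}(en/s)^s(esp/6)^{3s}\le\sum_{7\le s\le n/d^3}(s/n)^s=O(n^{-7}).$$

An event is at most $2n$ times as likely in $G_M$ as in $G(n,M/\binom n2)$ [14, Lemma 2.1]. So whp (P1)–(P3) hold for all $G_M$ with $d\ge d_0$. For any fixed $\eta$ and large $d_0$, they imply $(d,\eta/2)$-sparseness: use (P3) when $2x\le n/d^3$, and (P1) otherwise.

We use two further known facts.

* Whp, whenever $\delta(G_M)\ge2$, we have $M\ge19n\log n/40$, and no two vertices of degree at most $M/(1000n)$ are within distance 5 [14, Lemma 6.2 and Corollary 6.6].
* For every $\xi>0$ and fixed $k\ge k_0(\xi)$, whp every nonempty $k$-core in the process has at least $(1-\xi)n$ vertices. Indeed, by [16] the newborn core has asymptotic proportion $\mathbb P(\mathrm{Po}(\lambda_k)\ge k)$, where $\lambda_k$ minimises $\lambda/\mathbb P(\mathrm{Po}(\lambda)\ge k-1)$. By Chebyshev's inequality, both $\lambda_k$ and the minimum are $(1+o_k(1))k$, so this proportion tends to 1. In particular, $d\ge k/2$ whenever the core is nonempty.

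Let $G=G_M$, and let $U$ be its vertex set or that of its nonempty $k$-core, as appropriate. We may assume $d\ge d_0$ and $|U|\ge0.9n$. Put $\zeta=C(\sigma+1/n)$, so that $\zeta d\ge C\Lambda/2$. Let $H$ be a spanning subgraph of $G[U]$ with $d_H(v)\ge(1/2+\zeta)d_{G[U]}(v)$ for all $v\in U$. Set $c=1/5000$, and take $\eta$ from Theorem 3. We choose $C$ large and then $d_0$ large.

### 6.2 Covering the vertices of low degree

We find a linear forest in $H$, without isolated vertices, whose vertex set $Y$ and set $L$ of interior vertices satisfy
$$|Y|\le32n/d^4,\qquad d_H(v,U\setminus Y)\ge cd\quad\text{for all }v\in U\setminus L.\tag{3}$$

*The whole graph.* Let $L$ be the set of vertices of degree at most $M/(1000n)$ in $G$. Since $\delta(H)\ge2$, we can choose two edges of $H$ at each of them. By the distance property, the resulting paths are disjoint, and every vertex outside $L$ has neighbours on at most one of them. Together with (P2), this gives (3).

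*The $k$-core, $k\ge30$.* For each $v\in U$, fix a set $\Gamma(v)$ of 15 neighbours in $H$. Let $L_0$ be the set of vertices of degree less than $d/4$ in $G[U]$. If $k\ge d/4$, it is empty. Otherwise $U$ contains the $\lceil d/4\rceil$-core, so $|L_0|\le n/d^4$.

Start with $L=L_0$. Repeatedly add to $L$ any vertex of $U$ with at least $d/16$ neighbours in $Y^*=L\cup\bigcup_{v\in L}\Gamma(v)$. If $|L_0|>0$ vertices were added, then at that moment $|Y^*|\le32|L_0|$ and $e_G(Y^*,Y^*)\ge d|L_0|/16$, contradicting (P3). So the process stops with $|Y^*|\le32n/d^4$. Every vertex of $U\setminus L$ then has at least $d/16$ neighbours in $H$ outside $Y^*$.

By (P3), we can order $L$ so that each vertex has at most six earlier neighbours. Put $U\setminus L$ last. Each $v\in L$ then has at least nine later vertices in $\Gamma(v)$. For $X\subseteq L$, let $X'$ be the union of these sets of later vertices. By (P3), $9|X|\le3(|X|+|X'|)$. Hall's theorem therefore assigns two later neighbours to each $v\in L$, with all assigned vertices distinct.

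Process $L$ in order. Join $v$ to one of its assigned neighbours if it has already received an edge, and to both otherwise. Each vertex receives at most one edge from an earlier vertex, so no cycle forms. We obtain a linear forest inside $Y^*$ with interior $L$, which proves (3).

### 6.3 Applying Theorem 3

Let $F$ consist of the pairs of ends of the paths. Put $H'=H-L$, $n'=|U\setminus L|$ and $d'=pn'$. Then $H'$ is $(d',\eta)$-sparse and $|F|\le\eta n'$. It suffices to verify (H1)–(H3) for $H'$. All implied constants below are absolute and independent of $C$.

By (P1) and (3), $e_G(Y,U)=O(\Lambda n)$. By this and (P1), only $O(\Lambda n/(\eta d))$ vertices have at least $\eta d/4$ neighbours in $Y$ or fewer than $(1-\eta/2)p|U|$ neighbours in $G[U]$. Together with (3), this gives (H1).

Let $U=A\cup B$ be a partition with part sizes $a,b$. The total degree lost on $A$ in passing from $G[U]$ to $H$ is at most $(1/2-\zeta)e_G(A,U)$. So (P1) gives
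$$e_H(A,A)\ge pa(a-b)/2+\zeta pa|U|-O(\Lambda n),\tag{4}$$
$$e_H(A,B)\ge pa(b-a)/2+\zeta pa|U|-O(\Lambda n).\tag{5}$$

Suppose (H2) fails. After deleting at most one vertex from $H-Y$, there is a component $A$ with $a\le|U|/2$. By (3) and Lemma 4, $a\ge cn/4$. Thus (5) gives $e_H(A,B)\ge cC\Lambda n/10-O(\Lambda n)$. But $e_H(A,B)\le e_G(Y,U)+n=O(\Lambda n)$, a contradiction for large $C$.

For (H3), let $A\subseteq U\setminus Y$ and $x=2a-n'+3|F|\ge1$. Then $a\ge n/3$ and $a-b\ge x-2|Y|$. By (4),
$$2e_H(A)\ge dx/6+C\Lambda n/8-O(\Lambda n)\ge dx/6.$$
This proves (H3), and hence Theorem 1(a). ∎

## 7. Proof of Theorem 1(b)

We seek $A\subseteq U$ with $|A|>|U|/2$ and
$$d_G(v,A)\le(1/2-\kappa\sigma)\,d_G(v,U)\qquad\text{for every }v\in A.\tag{6}$$
Deleting the edges inside $A$ then destroys all Hamilton cycles.

We first show that, if vertices of high degree are penalised for lying in $A$, the optimal centred cut increases as $|A|$ grows past one half. An exchange argument then turns this average gain into (6).

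### 7.1 An increasing optimum

For a symmetric $n\times n$ matrix $W$ and $s\in\{\pm1\}^n$, put $Q(s)=s^{\mathsf T}Ws/2$ and $g=W\mathbf 1$. In this section $Z$ is a standard normal variable and $\beta=\mathbb P(Z\le-4)$. Fix $0<\theta\le\beta^2/20$, and put
$$r=\lfloor\theta n\rfloor,\qquad a_0=\lfloor n/2\rfloor+1,\qquad a_1=a_0+r.$$
Let $\Sigma_i$ be the set of sign vectors with exactly $a_i$ plus signs. Given $\pi:\mathbb R\to[0,\infty)$, define
$$\Phi_i=\max_{s\in\Sigma_i}\Bigl(Q(s)-\sum_{v:s_v=1}\pi(g_v)\Bigr).$$
For a graph $G$, we use $W_{uv}=(p-\mathbf 1_{uv\in E(G)})/\sqrt D$ for $u\ne v$, and $W_{vv}=0$.

**Proposition 9.** There are a bounded function $\pi\ge0$ and a constant $D_0$, depending only on $\theta$, such that if $D\ge D_0$, then $G(n,p)$ satisfies $\Phi_1-\Phi_0\ge\beta\theta n$ with probability $1-o(n^{-3})$.

*Proof.* In Steps 1–3, the entries of $W$ on and above the diagonal are independent centred Gaussians, of variance $2/n$ on the diagonal and $1/n$ off it. Thus $\operatorname{Cov}(Q(s),Q(t))=\langle s,t\rangle^2/(2n)$ for all real vectors $s,t$.

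For a set $B$ of size $\lfloor\beta n\rfloor$, let $\Sigma_i(B)=\{s\in\Sigma_i:s=-1\text{ on }B\}$. Put $\varphi_i=\mathbb E\max_{\Sigma_i(B)}Q$. This does not depend on $B$, and $0\le\varphi_i\le n$.

**Step 1: $\varphi_1\ge\varphi_0-6\beta\theta n-o(n)$.** Put $\mu=3\beta$. Let $s^*$ maximise $Q(s)+\mu\langle s,\mathbf 1\rangle$ among sign vectors that equal $-1$ on $B$ and have at most $a_1$ plus signs. Let $\mathcal E$ be the event that $s^*$ has exactly $a_1$ plus signs.

Fix $v\notin B$ and write $s=(s_v,y)$. The objective has the form $R(y)+s_v(\langle w,y\rangle+\mu)$, where $w$ is the off-diagonal part of row $v$ and is independent of $R$. Condition on $R$, and let
$$f(w)=\max_y\bigl(R(y)+\langle w,y\rangle\bigr),$$
where $y$ equals $-1$ on $B$ and has at most $a_1-1$ plus signs. If $\mathcal E$ fails and $s_v^*=-1$, then $f(-w)-\mu\ge f(w)+\mu$.

The function $f(w)-f(-w)$ is odd, and it is 2-Lipschitz in the standard Gaussian vector $\sqrt n\,w$. By Gaussian isoperimetry, it exceeds $-2\mu$ with probability at least $\mathbb P(Z\le\mu)\ge1/2+1.1\beta$. Hence
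$$\mathbb P(s_v^*=1)\ge1/2+1.1\beta-\mathbb P(\mathcal E).$$
The average of the left side over $v\notin B$ is at most $a_1/(n-|B|)\le1/2+0.6\beta$. So $\mathbb P(\mathcal E)\ge\beta/2$.

On $\mathcal E$ we have $\max_{\Sigma_1(B)}Q\ge\max_{\Sigma_0(B)}Q-2\mu r$. Both maxima have variance $O(n)$, by the Gaussian Poincaré inequality. Chebyshev's inequality now gives Step 1.

**Step 2: choosing $B$ from the row sums.** Let $B_0$ index the $\lfloor\beta n\rfloor$ smallest coordinates of $g$, and put $\Psi_i=\max_{\Sigma_i(B_0)}Q$. We show that
$$\mathbb E\Psi_1-\mathbb E\Psi_0\ge1.6\beta\theta n-o(n).\tag{7}$$

Let $P$ be the orthogonal projection onto $\mathbf 1^\perp$, and put $Q_\perp(s)=Q(Ps)$. By orthogonal invariance, $Q_\perp$ is independent of $g$. If the coordinates of $s$ have mean $m$, then
$$Q(s)=Q_\perp(s)+m\langle g,s\rangle-m^2\langle g,\mathbf 1\rangle/2.\tag{8}$$
The vector $g$ has covariance $I+\mathbf 1\mathbf 1^{\mathsf T}/n$. It is therefore distributed as a standard Gaussian vector plus a common shift of variance $1/n$. On $\Sigma_0$ we have $m=O(1/n)$, so (8) and independence give $\mathbb E\Psi_0=\varphi_0+O(1)$.

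On $\Sigma_1$ we have $m=2\theta+O(1/n)$. For fixed $B$ and $s,t\in\Sigma_1(B)$, put $q=\langle s,t\rangle/n$. The vectors agree on $B$, so $1+q\ge\beta$. Consequently,
$$\mathbb E(Q_\perp(s)-Q_\perp(t))^2=n(1-q)(1+q-2m^2)\ge(1-2m^2/\beta)\,\mathbb E(Q(s)-Q(t))^2.$$
The Sudakov–Fernique inequality gives
$$\mathbb E\max_{\Sigma_1(B)}Q_\perp\ge\varphi_1-2m^2n/\beta\ge\varphi_1-0.4\beta\theta n-o(n).$$
By independence, the same holds with $B_0$ in place of $B$.

Let $\hat s$ be the almost surely unique maximiser of $Q_\perp$ on $\Sigma_1(B_0)$. Given $g$, symmetry shows that all its coordinates outside $B_0$ have the same mean $m'=(2a_1-n+|B_0|)/(n-|B_0|)\ge0$. Hence
$$\mathbb E\langle g,\hat s\rangle=(1+m')\,\mathbb E\Bigl[-\sum_{v\in B_0}g_v\Bigr]+m'\,\mathbb E\langle g,\mathbf 1\rangle\ge4\beta n-o(n).$$
Substituting $\hat s$ into (8) gives $\mathbb E\Psi_1\ge\varphi_1+7.6\beta\theta n-o(n)$. With Step 1, this proves (7).

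**Step 3: smoothing.** Let $L$ be a large constant. Let $\pi$ be smooth and nonincreasing, equal to $L$ on $(-\infty,-4]$ and to $0$ on $[-4+1/L,\infty)$. Whp $\|W\|\le3$, the set $B_0$ differs from $\{v:g_v\le-4\}$ in $o(n)$ elements, and at most $n/L$ coordinates of $g$ lie in $(-4,-4+1/L)$.

On this event $|Q|\le3n/2$, and changing $j$ signs changes $Q$ by at most $6\sqrt{jn}$. Some vector in $\Sigma_i$ has zero penalty, so a maximiser for $\Phi_i$ has penalty at most $3n$. It thus has $O(n/L)$ plus signs in $B_0$. Conversely, a maximiser for $\Psi_i$ has $O(n/L)$ penalised plus signs.

Moving these plus signs to unpenalised coordinates outside $B_0$ shows that $|\Phi_i-\Psi_i|=O(n/\sqrt L)$. The same bound holds in expectation, since $|\Phi_i|,|\Psi_i|\le n(\|W\|+L)$ and $\mathbb E\|W\|^2=O(1)$. Setting the diagonal of $W$ to zero changes $\mathbb E\Phi_i$ by $O_\pi(\sqrt n)$. So for a large fixed $L$, the Gaussian matrix with zero diagonal satisfies $\mathbb E(\Phi_1-\Phi_0)\ge1.5\beta\theta n$.

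**Step 4: passing to graphs.** We use Lindeberg's replacement method, as in [1]. Write $\Phi_i=\max_sE_s$. The first three derivatives of each $E_s$ in any single variable $W_{uv}$, $u<v$, are $O_\pi(1)$. For $b\ge1$, the function $b^{-1}\log\sum_se^{bE_s}$ is within $n/b$ of $\Phi_i$, and its corresponding third derivatives are $O_\pi(b^2)$.

In both models the off-diagonal entries have mean 0, variance $1/n$ and third absolute moment $O(1/(n\sqrt D))$. Replace them one at a time and apply Taylor's theorem. This changes $\mathbb E\Phi_i$ by $O_\pi(n/b+b^2n/\sqrt D)$, which is $O_\pi(nD^{-1/6})$ for $b=D^{1/6}$. So $\mathbb E(\Phi_1-\Phi_0)\ge1.2\beta\theta n$ for $G(n,p)$ when $D_0$ is large.

Finally, changing one edge changes $\Phi_i$ by $O_\pi(D^{-1/2})$. The edge-exposure martingale thus has bounded increments and total conditional variance $O_\pi(n^2p(1-p)/D)=O_\pi(n)$. By Freedman's inequality, a deviation of $0.1\beta\theta n$ has probability $e^{-\Omega(n)}$. ∎

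### 7.2 The exchange argument

Put $\kappa=\beta/40$. Choose $\theta\le\beta^2/20$ so small that $C_1\sqrt{\theta\log(e/\theta)}\le\beta/40$, and take $\pi$ from Proposition 9. Then choose $\xi$ small and $D_0$ large.

By Section 6.1, if $C$ and $k_0$ are large, then whp $D\ge D_0$ and $|U|\ge(1-\xi)n$ throughout the range of (b). Whp, (P1) and the conclusion of Proposition 9 hold for all these $M$ simultaneously. Fix such a graph $G=G_M$.

For $A\subseteq U$, put
$$f_U(A)=e(A,U\setminus A)-p|A||U\setminus A|-\tfrac12\sqrt D\sum_{v\in A}\pi(g_v).$$
When $U=V(G)$, this is, up to an additive constant, $\sqrt D/2$ times the objective defining $\Phi_i$, where $A$ is the set of plus signs.

Let $b_0=\lfloor|U|/2\rfloor+1$. By (P1) and the boundedness of $\pi$, changing $A$ and $U$ in $O(\xi n)$ vertices changes $f_U(A)$ by $O_\pi(n\sqrt{\xi D}+n)$. Proposition 9 therefore gives
$$\max_{|A|=b_0+r}f_U(A)-\max_{|A|=b_0}f_U(A)\ge\beta r\sqrt D/3.\tag{9}$$

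Let $A^+$ attain the first maximum, and put
$$t_v=\tfrac12\sqrt D\,\pi(g_v)+2\kappa\sigma\,d_G(v,U).$$
Among the subsets of $A^+$ of size $b_0$, choose $A$ to maximise $e(A,U\setminus A)-\sum_{v\in A}t_v$. Put $R=A^+\setminus A$ and $\Delta(v)=d_G(v,U\setminus A)-d_G(v,A)$. Direct expansion gives
$$f_U(A^+)-f_U(A)=\sum_{v\in R}\Bigl(\Delta(v)-\tfrac12\sqrt D\,\pi(g_v)\Bigr)-\bigl(e(R,R)-pr^2\bigr)+pr(2b_0-|U|).$$
The left side is at least $\beta r\sqrt D/3$, by (9). The last term is at most $2r$. By (P1) and the choice of constants,
$$|e(R,R)-pr^2|\le\beta r\sqrt D/20,\qquad2\kappa\sigma\,e(R,U)\le4\kappa\sigma dr=\beta r\sqrt D/10.$$
It follows that $\sum_{v\in R}(\Delta(v)-t_v)>0$. Choose $u\in R$ with $\Delta(u)>t_u$.

For any $v\in A$, replacing $v$ by $u$ changes the maximised quantity by
$$(\Delta(u)-t_u)-(\Delta(v)-t_v)+2\cdot\mathbf 1_{uv\in E(G)}.$$
This is at most zero, so $\Delta(v)\ge t_v\ge2\kappa\sigma\,d_G(v,U)$ for every $v\in A$. That is exactly (6), and Theorem 1 is proved. ∎
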